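# Decidability of scaled lattices over valued fields

Claude

*Autonomous unpublished manuscript*

*Keywords: model theory, decidability, scaled lattice, valued field, ramified cover. MSC classes: 03B25, 03C60, 06D20, 12J10.*

**Abstract.** Let $L(X)$ be the lattice of closed definable subsets of a definable set $X$. In dimension at least 2 it is undecidable over real closed and algebraically closed fields (Grzegorczyk). Over $p$-adically closed fields it is decidable in every dimension (Darnière). We study it over the two other classical kinds of henselian valued fields. They are as disconnected as $p$-adic fields, but they fail the splitting axiom on which the $p$-adic result rests.

We prove that over a real closed valued field $L(X)$ is always decidable, and that a finite diagram determines its complete theory. Over algebraically closed valued fields decidability breaks down: $L(\mathbb C_p^n)$ is decidable if and only if $n\le 2$, and in characteristic zero $L(K^n)$ interprets arithmetic for every $n\ge4$. The cause of this undecidability is the monodromy of finite covers.

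## 1 Introduction

This paper is about the decision problem for the lattices described below.

**Example 1.1** Let $K$ be a field with a non-trivial valuation, and let $X\subseteq K^n$ be definable with parameters in the language of valued fields. The definable subsets of $X$ which are closed in $X$ for the valuation topology form a distributive lattice $L(X)$. When $K$ is henselian of characteristic zero, these are among the scaled lattices of [Dar06].

**Example 1.2** There are three classical choices for $K$.

- The $p$-adically closed fields.
- The **real closed valued fields**, that is, real closed fields with a proper convex valuation ring, such as the real Puiseux series.
- The **algebraically closed valued fields**, such as $\mathbb C_p$ or the complex Puiseux series.

In all three cases balls are clopen, so no definable set with two points is definably connected.

Without a valuation, Grzegorczyk's argument [Grz51] makes the analogous lattices over real closed and algebraically closed fields undecidable from dimension 2 on. Tressl [Tre17] showed that such lattices over ordered fields interpret arithmetic. He also observed that they tend to be tame when there are no connected sets, as in Rabin's theorem on the Cantor space [Rab69].

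Darnière [Dar06] found the universal theory of the lattices $L(X)$ for all henselian fields of characteristic zero. He reduced their decidability in the $p$-adic case to a splitting conjecture, which he later proved by means of a triangulation theorem [Dar19a, Dar19b]. That method does not reach the two other classes. A punctured neighbourhood of $0$ in $K$ cannot be cut into three definable parts accumulating at $0$ when $K$ is real closed, nor into two when $K$ is algebraically closed. We show that these two classes behave in opposite ways.

**Theorem 1.3** *Let $X$ be a definable set over a real closed valued field $K$. The complete theory of $L(X)$ is decidable. It is determined by the diagram of any exact stratification of $X$ (see Section 5). In particular the theory of $L(K^n)$ depends only on $n$.*

*The same holds over algebraically closed valued fields for definable subsets of $K^2$.*

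**Theorem 1.4** *Let $X$ be a definable set over an algebraically closed valued field $K$.*

1. *If the residue characteristic is positive and $\dim X\ge3$, then $L(X)$ is undecidable.*
2. *If $K$ has characteristic zero and $\dim X\geq4$, then $L(X)$ interprets $(\mathbb N,+,\cdot)$ with parameters, hence is undecidable.*

**Corollary 1.5** *If $K$ is algebraically closed of positive residue characteristic, for instance $K=\mathbb C_p$, then $L(K^n)$ is decidable if and only if $n\le2$.*

For the lattices $L(K^n)$ over the fields of Example 1.2, this leaves one case, which we do not settle: $K$ algebraically closed of residue characteristic zero and $n=3$.

The paper is organized as follows. Section 2 collects preliminaries. In Section 3 we count the branches of a set along a set of dimension one less. Section 4 shows that over a real closed valued field this count is the only obstruction to splitting. In Sections 5 and 6 we bound the size of stratifications and describe all their refinements, and Theorem 1.3 follows in Section 7. Over an algebraically closed field the branches form a finite cover, which may have monodromy. Section 8 explains how the lattice sees this cover. We then prove Theorem 1.4, using wild ramification in Section 9 and tame ramification in Section 10.

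**Remark 1.6** The plan of Sections 5 to 7, local finiteness followed by realization of signatures, is taken from [Dar06]. Coding graphs in the germ of a map of Boolean spaces goes back to the undecidability of Boolean algebras with a distinguished subalgebra [Rub76]. The covers of Section 9 are elementary instances of the radial behaviour of wild covers studied by Temkin [Tem17].

## 2 Notation and definitions

From now on $K$ is a real closed or algebraically closed valued field with valuation ring $\mathcal O$. The valuation $|\cdot|$ is written multiplicatively and extended to $K^n$ by the maximum. All subsets of $K^n$ that we consider are definable with parameters.

### 2.1 Definable sets

We put $\partial A=\overline A\setminus A$, so that $A$ is locally closed when $\partial A$ is closed. We use the following standard consequences of quantifier elimination [Rob56, CD83, vdD89, Hol95].

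- **D1.** The dimension of $A$ is that of its Zariski closure. It is also the largest transcendence degree of a point of $A$ in an elementary extension. It obeys the usual formula for fibres, and finite fibres in a definable family have bounded size. A subset of $K^d$ has dimension $d$ if and only if it has interior.
- **D2.** If $A\neq\emptyset$ then $\dim\partial A<\dim A$.
- **D3.** If $K$ is real closed, a subset of $K$ is a finite union of convex sets, so it contains or misses some interval $(0,\varepsilon)$. If $K$ is algebraically closed, it is a finite union of points and of balls with finitely many proper subballs or points removed, so it contains or misses some punctured neighbourhood of $0$. Here $K$ counts as a ball.
- **D4.** In an elementary extension of $K$, every relatively algebraically closed subfield containing $K$ is an elementary substructure.

A set is **pure** of dimension $d$ if it is non-empty and all its non-empty relatively open subsets have dimension $d$. A property holds **almost everywhere** (a.e.) on a set of dimension $d$ if it holds outside a subset of dimension less than $d$. A point is **infinitely close** to $a$ over a field $F$ if its distance to $a$ is smaller than every element of $|F^\times|$.

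### 2.2 Lattices

The language is $\{\mathbf 0,\mathbf 1,\vee,\wedge\}$, and the atoms of $L(X)$ are the points of $X$. Write $A=\overline A\setminus\partial A$ and repeat with $\partial A$. By D2, every subset of $X$ is then a Boolean combination of fixed shape of $\dim X+1$ closed sets. So in $L(X)$ we may quantify over points and over all definable subsets of $X$, and use membership and closure.

### 2.3 Basic properties

The next lemmas are of a standard kind. We include their short proofs.

**Lemma 2.4** *Let $A\subseteq K^d\times K^e$. For almost every $t\in K^d$, the fibre of $\overline A$ over $t$ is the closure of the fibre $A_t$.*

*Proof:* Otherwise a saturated extension contains $t$ of transcendence degree $d$ over $K$ and $w\notin\overline{A_t}$ with $(t,w)\in\overline A$. Take a ball $B\ni w$ missing $A_t$, defined by parameters algebraically independent over $K(t)$. Then $t$ still has transcendence degree $d$ over these parameters. By D1 and D2 it is interior to $\{t' : A_{t'}\cap B=\emptyset\}$. This contradicts $(t,w)\in\overline A$. ∎

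**Lemma 2.5** *If $\emptyset\ne T\subseteq\overline S$, there is $A\subseteq S$ with $T\subseteq\overline A$ and $\dim A\le\dim T+1$.*

*Proof:* Let $t\in T$ and $c\neq0$ lie in an elementary extension. By D4, $S$ has a point algebraic over $K(t,c)$ within distance $|c|$ of $t$. Compactness gives a definable family of non-empty finite sets $A_{t,c}\subseteq S$ within distance $|c|$ of $t$. Let $A$ be their union. ∎

In the rest of this section, sets are contained in $X$ and closures are taken in $X$.

**Lemma 2.6** *Let $A,B$ be closed. There is a clopen subset $U$ of $X\setminus(A\cap B)$ which contains $A\setminus B$ and misses $B$.*

*Proof:* Let $U$ be the set of points of $X$ lying in a ball which meets $A$ but not $B$. It is open, contains $A\setminus B$ and misses $B$. Let $x\notin U\cup(A\cap B)$. Then $x\notin A$, so some ball $D\ni x$ misses $A$. Any ball meeting both $D$ and $A$ contains $x$, hence meets $B$. So $D$ misses $U$. ∎

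**Remark 2.7** Apply this lemma and D2 to the closures of two disjoint sets of dimension at most $d$. We find that, up to sets of dimension less than $d$, they lie in disjoint open sets. The same follows for finitely many disjoint sets.

**Lemma 2.8** *Let $S$ be locally closed. Let $A_1,\dots,A_k$ be closed sets which cover $\partial S$ and have pairwise disjoint traces on $S$. Then $S$ has a partition into clopen subsets $S_u\supseteq A_u\cap S$ with $\partial S_u\subseteq A_u$.*

*Proof:* The case $k=1$ is trivial. Otherwise apply Lemma 2.6 to $A_1$ and $B=A_2\cup\dots\cup A_k$. The set $S_1=S\cap U$ is clopen in $S$ and contains $A_1\cap S$. Its frontier lies in $\partial S$ and in $U\cup(A_1\cap B)$, hence in $A_1$. The set $S\setminus U$ contains $B\cap S$, and its frontier lies in $\partial S\setminus U\subseteq B$. We conclude by induction. ∎

## 3 Branches

In Sections 3 to 7 we are in one of two cases:

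- **(R)** $K$ is real closed, $X$ is arbitrary, and $m=2$.
- **(C)** $K$ is algebraically closed, $X\subseteq K^2$, and $m=1$.

All sets are subsets of $X$, and closures are taken in $X$. A definable function to $\mathbb N$ takes finitely many values, each on a definable set.

**Proposition 3.1** *Let $T$ have dimension $d\geq0$. To every set $A$ of dimension at most $d+1$ disjoint from $T$ one can attach a definable function $\beta_A:T\to\mathbb N$, such that the following hold almost everywhere on $T$.*

- **B1.** *$\beta_A(t)>0$ if and only if $t\in\overline A$.*
- **B2.** *If $A\cap B=\emptyset$ then $\beta_{A\cup B}=\beta_A+\beta_B$.*
- **B3.** *Every definable function $j\le\beta_A$ equals $\beta_B$ for some $B\subseteq A$.*

*Proof:* We may discard sets of dimension less than $d$, and treat separately the pieces of a finite partition of $T$. Indeed, for B3 it suffices to intersect the sets found for the various pieces with the disjoint open sets of Remark 2.7.

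**Case (R).** Decompose the Zariski closure of $T$ into semi-algebraic cells. We may then assume that $T$ lies in the graph of a continuous map on an open subset of $K^d$. After a fibrewise translation, $T\subseteq K^d\times\{0\}$.

For almost every $t$, D1 shows that $A_t$ meets the Euclidean sphere of radius $\varepsilon$ in a finite set, for all but finitely many $\varepsilon>0$. The size of this set is uniformly bounded, and by D3 it is constant for small $\varepsilon$. Call this constant $\beta_A(t)$. Then B1 follows from Lemma 2.4, and B2 is clear. For B3, keep on each sphere the first $j(t)$ points in the lexicographic order.

**Case (C), $d=0$.** Let $T=\{t\}$, and let $\beta_A(t)$ be the number of types over $K$ of points of $A$ infinitely close to $t$. Such a point is generic on one of finitely many irreducible curves covering $A$, and it defines a place of the function field centred at $t$. The valuation it induces on that field is the composite of this place with the valuation of $K$. By quantifier elimination the place determines the type, so $\beta_A(t)$ is finite. B1 to B3 follow at once.

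**Case (C), $d\geq1$.** If $d=2$ take $\beta_A=0$. If $d=1$ we may assume, after exchanging the coordinates, that the vertical fibres of $T$ are finite. Put $\beta_A(t)=1$ if $A$ contains a punctured vertical neighbourhood of $t$, and $\beta_A(t)=0$ otherwise. Lemma 2.4 and D3 give B1 and B2, and Remark 2.7 gives B3. ∎

Let $T'\subseteq T$ have dimension $d$. By B1 to B3, we have $\beta_A\ge k$ a.e. on $T'$ if and only if $A$ contains $k$ disjoint sets whose closures contain almost all of $T'$. So, almost everywhere, $\beta_A$ is independent of all choices and invariant under definable homeomorphisms. By D2, $\beta_A=0$ a.e. when $\dim A\le d$.

We call $S$ **regular** of dimension $d$ if it is locally closed, pure of dimension $d$, and $\beta_{S\setminus T}=m$ a.e. on every non-empty $T\subseteq S$ of dimension $d-1$. Non-empty open subsets of regular sets are regular. So is a finite disjoint union of regular sets of the same dimension, all closed in one locally closed set.

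**Lemma 3.2** *Every set $A$ of dimension $d\ge 0$ contains a regular set $A^\circ$, open in $\overline A$, with $\dim(\overline A\setminus A^\circ)<d$.*

*Proof:* Outside a closed set of dimension less than $d$, the set $\overline A$ coincides with $A$ and is a finite disjoint union of relatively open pieces of the following kind. In case (R), each is definably homeomorphic to an open subset of $K^d$. In case (C), each is a point, an open subset of a smooth curve, or an open subset of $K^2$. For these pieces the preceding proof gives the value $m$. Indeed a sphere in a real closed line has two points, and a smooth curve has one place at each point. ∎

## 4 Carving and splitting

We prove here that lower-dimensional subsets and clopen partitions of a regular set can be given any frontiers that the branch numbers allow.

**Lemma 4.1** *Let $T$ be pure of dimension $d$. Let $A$ have dimension at most $d+1$ and miss $\overline T$, with $\beta_A>0$ a.e. on $T$. Then $A$ contains a regular set $Z$ of dimension $d+1$ such that $\partial Z=\overline T$ and $\beta_Z=\beta_A$ a.e. on $T$.*

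*Proof:* By D2, $\dim A=d+1$. The set $J=\overline A\setminus(A^\circ\cup\overline T)$ has dimension at most $d$. So $H=\overline J\cap\overline T\subseteq\partial J$ has dimension less than $d$. Lemma 2.6 gives $U$, clopen in $X\setminus H$, which contains $\overline T\setminus H$ and misses $\overline J$. Put $Z=A^\circ\cap U$. Then
$$\overline Z\subseteq\overline A\cap(U\cup H)\subseteq Z\cup\overline T .$$
Since $\dim (A\setminus A^\circ)\le d$ and $U$ is a neighbourhood of almost every point of $T$, we have $\beta_Z=\beta_A$ a.e. So $\overline Z$ contains almost all of $T$, and by purity it contains $\overline T$. ∎

**Lemma 4.2** *Let $S$ be regular of dimension $d$. Let $T\subseteq\partial S$ be pure of dimension $r$, or empty with $r=-1$. For $r<e\le d$ there is a regular $Z\subseteq S$ of dimension $e$ with $\partial Z=\overline T$. If $e=r+1\geq1$, we may require $\beta_Z=1$ a.e. on $T$.*

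Note that such a $Z$ is closed in $S$, because $\overline T\subseteq\partial S$.

*Proof:* Suppose first that $e=r+1$. If $T$ is empty, take a point. Otherwise take $A$ from Lemma 2.5, shrink it by B3 so that $\beta_A=1$, and apply Lemma 4.1.

In general, start with the set $Z_{r+1}$ just obtained. If $Z_i\subseteq S$ is regular of dimension $i<d$, it lies in the frontier of the regular set $S\setminus\overline{Z_i}$. So the first case gives a regular $Z_{i+1}\subseteq S$ of dimension $i+1$ with $Z_i\subseteq\partial Z_{i+1}$. We reach $Z_e$, with $T\subseteq\partial Z_e$.

The first case, applied inside $Z_e$, gives $Y\subseteq Z_e$ with $\partial Y=\overline T$. Apply Lemma 2.8 to $Z_e$ and the closed sets $\overline Y$ and $\partial Z_e$. We get a clopen subset $Z\supseteq Y$ of $Z_e$ with $\partial Z\subseteq\overline Y$. Then $\partial Z=\overline T$. ∎

**Proposition 4.3 (Carving)** *Let $S$ be regular of dimension $d>e\ge1$. Let $\mathcal T$ be a finite family of disjoint pure subsets of $\partial S$, of dimension less than $e$. Choose an integer $b_T\ge1$ for each $T\in\mathcal T$ of dimension $e-1$. Then there is a regular $Z\subseteq S$ of dimension $e$ such that $\partial Z=\bigcup_{T\in\mathcal T}\overline T$ and $\beta_Z=b_T$ a.e. on each such $T$.*

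*Proof:* Apply Lemma 4.2 in dimension $e$ repeatedly: $b_T$ times for each $T$ of dimension $e-1$, once for each other $T$, and once for the empty set. Each time, work in the complement in $S$ of the sets already chosen. This complement is open and dense in $S$.

The chosen sets are disjoint and closed in $S$, so their union $Z$ is regular. If $T'\ne T$ then $T\cap\overline{T'}\subseteq\partial T'$ has dimension less than $e-1$. So only the sets chosen for $T$ contribute to $\beta_Z$ on $T$. ∎

**Proposition 4.4 (Splitting)** *Let $S$ be regular of dimension $d\ge1$, and let $\mathcal T$ be a finite partition of $\partial S$ into pure sets. Let $H_1,\dots,H_k$ be closed unions of members of $\mathcal T$ which cover $\partial S$. For each $T\in\mathcal T$ of dimension $d-1$, let $j_{1,T},\dots,j_{k,T}$ be definable functions on $T$ with sum $\beta_S$ a.e. Assume that $j_{u,T}$ is positive a.e. if $T\subseteq H_u$, and zero otherwise.*

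*Then $S$ has a partition into non-empty clopen subsets $S_u$ such that $\partial S_u=H_u$ and $\beta_{S_u}=j_{u,T}$ a.e. on each such $T$.*

*Proof:* For each $u$, and each $T\in\mathcal T\cup\{\emptyset\}$ contained in $H_u$, we choose $Z_{u,T}\subseteq S$ non-empty with frontier $\overline T$. We make these sets pairwise disjoint.

We begin with the $T$ that are empty or have dimension at most $d-2$. For them Lemma 4.2 gives, one after the other, sets of dimension less than $d$. Removing these from $S$ does not change $\beta_S$.

We then treat the pairs $(u,T)$ with $\dim T=d-1$, one at a time. In what remains of $S$, choose by B3 a set with $j_{u,T}$ branches along $T$, and apply Lemma 4.1 to it. Removing the resulting set $Z_{u,T}$ lowers the number of branches by $j_{u,T}$ on $T$. It does not change this number on the other members of $\mathcal T$ of dimension $d-1$. So the construction can continue.

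The sets $Z_u=\bigcup_TZ_{u,T}$ are non-empty, disjoint and closed in $S$, and $\partial Z_u=H_u$. Lemma 2.8, applied to their closures, gives a clopen partition with $S_u\supseteq Z_u$ and $\partial S_u=H_u$. Finally $\beta_{S_u}\ge\beta_{Z_u}=j_{u,T}$, and both sides sum to $\beta_S$. So equality holds. ∎

## 5 Local finiteness

Branch numbers are unbounded, so finitely many closed sets can require arbitrarily many strata. We recover a bound by counting branches only up to a threshold, which depends on the dimension.

Let $n=\dim X$. A **gauge** is a tuple $N=(N_0,\dots,N_n)$ with entries in $\{1,2,\dots,\infty\}$. An **$N$-stratification** is a finite partition of $X$ into regular sets, called strata, such that:

- the frontier of each stratum is a union of strata;
- for strata $S,T$ of dimensions $d$ and $d-1$, the function $\min(\beta_S,N_d)$ is a.e. equal on $T$ to a constant $b(S,T)$.

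It is **exact** if all $N_d$ are infinite. We write $T<S$ when $T\subseteq\partial S$. We also count $\emptyset$ as a least stratum, of dimension $-1$, and put $b(S,\emptyset)=\min(\operatorname{card}S,N_0)$ when $\dim S=0$.

The strata, with their order, their dimensions and the numbers $b$, form the **diagram** of the stratification. Abstractly, an **$N$-diagram** is a finite poset with a least element $\emptyset$, together with:

- a strictly increasing function $\dim$ to $\{-1,\dots,n\}$, equal to $-1$ at $\emptyset$;
- for $\dim u=\dim t+1$, an integer $0\le b(u,t)\le N_{\dim u}$ which is non-zero exactly when $t<u$.

**Proposition 5.1** *Let $\mathcal S$ be a finite partition of $X$, let $Y\subseteq X$, and let $M$ be a gauge. There is an $M$-stratification refining $\mathcal S$ in which $Y$ is a union of strata. If $M$ is finite, the number of its strata of dimension $d$ can be bounded by*
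$$2s\,(2M_{d+1}+2)^{s'} .$$
*Here $s$ counts the members of $\mathcal S$ of dimension at least $d$, and $s'$ counts the new strata of dimension greater than $d$. For $d=n$ the last factor is $1$.*

*Proof:* We proceed by decreasing dimension. Suppose that the strata of dimension greater than $d$ are built, and that they leave a closed set $X_d$ of dimension at most $d$. If $\dim X_d<d$ there is nothing to do at this level. Otherwise divide $X_d$ into classes according to:

- the member of $\mathcal S$, and membership in $Y$;
- membership in $\overline U$, for each stratum $U$ already built;
- the value of $\min(\beta_U,M_{d+1})$, for each such $U$ of dimension $d+1$.

By D2 and Lemma 3.2, each class of dimension $d$ contains a regular set, open in $X_d$, which is almost all of the class. These sets are the strata of dimension $d$. Their complement $X_{d-1}$ in $X_d$ is closed, has dimension less than $d$, and contains their frontiers. The required properties and the bound follow from the definition of the classes. ∎

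## 6 Signatures

We now describe combinatorially all the refinements of a stratification.

Let $D$ be an $N$-diagram, $E$ an $M$-diagram, and $\rho:E\to D$ a map. Say that $u\in E$ **dominates** $S\in D$ if $\rho(u)=S$ and $\dim u=\dim S$. We call $(E,\rho)$ a **signature over $D$** if the following hold.

- **S1.** The map $\rho$ preserves $\le$, sends $\emptyset$ to $\emptyset$, and satisfies $\dim t\le\dim\rho(t)$.
- **S2.** If $\rho(t)\le S$, then $t\le u$ for some $u$ dominating $S$.
- **S3.** Let $\dim S=d$, $\dim t=d-1$ and $\rho(t)\le S$. Put $c=m$ if $\rho(t)=S$, and $c=b(S,\rho(t))$ otherwise. Then
$$\sum_{u\text{ dominating }S}b(u,t)\le c,$$
with equality unless one of the terms is $M_d$.

**Proposition 6.1** *Let $\mathcal S$ be an $N$-stratification with diagram $D$. Let $E$ be an $M$-diagram with at most $s_d$ elements of dimension $d$, where $s_d\ge1$ and $N_d\ge s_dM_d$. For a map $\rho:E\to D$, the following are equivalent.*

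1. *$E$ is the diagram of an $M$-stratification refining $\mathcal S$, and $\rho$ sends each stratum to the stratum of $\mathcal S$ containing it.*
2. *$(E,\rho)$ is a signature over $D$.*

*Proof:* Assume (1). S1 is clear. S2 holds because, by purity, the strata dominating $S$ have dense union in $S$.

For S3, the functions $\beta_u$ add up a.e. on $t$ to $m$ if $\rho(t)=S$, and to $\beta_S$ otherwise. (For $d=0$, read cardinalities.) The sum of their truncations is at most this total, and at most $s_dM_d\le N_d$. It equals the total if no term reaches $M_d$. This gives S3.

Assume (2). By increasing dimension we construct disjoint regular sets $t^*\subseteq\rho(t)$ of dimension $\dim t$, such that
$$\partial t^*=\bigcup_{t'<t}t'^*$$
and with the prescribed numbers $b$. After stage $e$, the strata of $\mathcal S$ of dimension at most $e$ will be exhausted. At any moment the union of the constructed sets is closed. So the remaining part $S'$ of a stratum $S$ is open in $S$, and it is dense in $S$ until we treat the elements dominating $S$.

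**Non-dominating elements.** Let $\dim t=e$ and $S=\rho(t)$, with $\dim S>e$. If $e=0$, choose $b(t,\emptyset)$ points in $S'$. Otherwise the sets $t'^*$ with $t'<t$ lie in $\partial S'$ by S1, and their union is closed. Proposition 4.3 gives $t^*\subseteq S'$.

**Dominating elements.** Let $\dim S=e$. At this stage $\partial S'$ is the union of the $t^*$ with $\rho(t)\le S$ and $\dim t<e$. For $u$ dominating $S$, put $H_u=\bigcup_{t<u}t^*$. These sets are closed and lie in $\partial S'$ by S1. By S2 they cover $\partial S'$, and there is at least one such $u$.

Let $t$ have dimension $e-1$ with $\rho(t)\le S$, and let $\beta$ be the function $\beta_{S'}$ on $t^*$. If $\rho(t)=S$ then $\beta=m$ a.e., because $S$ is regular. Otherwise $\min(\beta,N_e)=b(S,\rho(t))$ a.e. In both cases $\beta\geq c$. We share out these branches as follows.

- If no term of the sum in S3 equals $M_e$, this sum equals $c$ and is less than $N_e$. So $\beta=c$ a.e., and we put $j_{u,t}=b(u,t)$.
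- Otherwise choose $u_0$ with $b(u_0,t)=M_e$. Put $j_{u,t}=b(u,t)$ for $u\ne u_0$, and let $j_{u_0,t}$ be the rest of $\beta$. By S3 this rest is at least $M_e$.

Proposition 4.4 now gives the sets $u^*$. When $e=0$ the same rule shares out the points of $S$. ∎

## 7 Decidability

*Proof of Theorem 1.3:* Fix an exact stratification $\mathcal S_0$ of $X$, given by Proposition 5.1. We describe an algorithm which uses only $m$ and the diagram of $\mathcal S_0$. Consider a sentence $Q_1x_1\cdots Q_rx_r\,\varphi$ with $\varphi$ quantifier-free.

Let $s_{0,d}$ be the number of strata of $\mathcal S_0$ of dimension $d$. We define integers $s_{i,d}$ and finite gauges $N^0,\dots,N^r$ by decreasing induction on $d$. At level $d$ we first put, for $i=1,\dots,r$,
$$s_{i,d}=1+2\Big(\sum_{e\ge d}s_{i-1,e}\Big)\big(2N^i_{d+1}+2\big)^{\sum_{e>d}s_{i,e}},$$
where the last factor is $1$ if $d=n$. We then put $N^r_d=1$ and, for $i=r,\dots,1$,
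$$N^{i-1}_d=s_{i,d}\,N^i_d .$$
There is no circularity, since the $s_{i,d}$ involve only the thresholds of higher levels.

A **position of rank $i$** consists of an $N^i$-stratification with at most $s_{i,d}$ strata of each dimension $d$, and of closed sets $a_1,\dots,a_i$ which are unions of strata. Its **code** is its diagram together with the $i$ corresponding downward closed subsets containing $\emptyset$. We claim that the truth value of
$$Q_{i+1}x_{i+1}\cdots Q_rx_r\ \varphi(a_1,\dots,a_i,x_{i+1},\dots,x_r)$$
is a computable function of the code.

For $i=r$ this is clear. Assume it for $i+1$ and take a position of rank $i$.

By Proposition 5.1, every closed set $a_{i+1}$ occurs in a position of rank $i+1$ refining the given one. By Proposition 6.1, the codes of these refining positions are obtained exactly as follows. Take a signature $(E,\rho)$ of gauge $N^{i+1}$ within the bounds $s_{i+1,d}$. Pull back the $i$ given subsets by $\rho$, and add an arbitrary downward closed subset of $E$ containing $\emptyset$.

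Up to isomorphism these codes form a finite list, computable from the given code. So we can evaluate $Q_{i+1}$, and the claim follows.

Since $\mathcal S_0$ is a position of rank $0$, the sentence is decided. When $X=K^n$, we can take for $\mathcal S_0$ the single stratum $K^n$. ∎

**Remark 7.1** With infinite gauges, Propositions 5.1 and 6.1 give a back-and-forth system. So over countable fields, $m$ and the diagram of an exact stratification determine $L(X)$ up to isomorphism.

## 8 Covers

From now on $K$ is algebraically closed and $\dim X\ge d+2$, where $d$ is $1$ or $2$. Property B3 fails in this setting, because branches can be permuted by monodromy. We explain how the lattice records this.

The set $X$ contains a non-empty open subset of a smooth variety of dimension $\dim X$. By the implicit function theorem it contains a definably homeomorphic copy of $\mathcal O^{d+2}$. Taking this copy as a parameter, we may assume that $X=\mathcal O^{d+2}$.

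Let $Z=\mathcal O^d\times\{(0,0)\}$, identified with $\mathcal O^d$. A set is **small** if its dimension is less than $d$. For subsets of $Z$, this means having empty interior in $Z$.

Let $\mathcal W$ be the family of subsets of $X\setminus Z$ with empty interior. The **shadow** of $W\in\mathcal W$ is $\operatorname{sh}(W)=\overline W\cap Z$. We say that $W$ is **$k$-split over $Y\subseteq Z$** if it contains $k$ disjoint sets whose shadows each contain $Y$ up to a small set. All these notions are definable in $L(X)$ with the parameter $Z$.

A **cover** is a definable map $\pi:\tilde Z\to Z$ with finite fibres. We say that $W$ **represents** $\pi$ if there is a surjective Boolean homomorphism $\operatorname{tr}$, from the subsets of $W$ to the subsets of $\tilde Z$ modulo small sets, such that
$$\operatorname{sh}(A)=\pi(\operatorname{tr}A)\quad\text{up to a small set.}$$
In that case $W$ is $k$-split over $Y$ if and only if $\tilde Z$ contains $k$ disjoint sets whose images each contain $Y$ up to a small set.

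**Lemma 8.1** *Let $\tilde Z\subseteq\mathcal O^d\times\mathcal O$ have finite fibres over $\mathcal O^d$. The projection $\tilde Z\to Z$ is represented by the **cone***
$$\{(t,u,zu):(t,z)\in\tilde Z,\ 0\ne u\in\mathcal O\}.$$

*Proof:* Let $\operatorname{tr}A$ be the set of $(t,z)\in\tilde Z$ such that $(t,u,zu)\in A$ for all sufficiently small $u\ne0$. This is a homomorphism by D3, and it is clearly surjective. The formula for the shadow is Lemma 2.4. ∎

Let $\xi$ be an ultrafilter of definable subsets of $Z$ with no small member. A **sheet at $\xi$** is a set $W\in\mathcal W$ whose shadow is in $\xi$, but which contains no two disjoint sets with this property.

We identify two sheets when the shadow of their symmetric difference is not in $\xi$. They are then $k$-split over the same subsets of some member of $\xi$. If $\xi$ is definable in $L(X)$ with parameters, so are sheets and their identification.

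## 9 Wild covers

In this section the residue characteristic is $p>0$ and $d=1$. We code finite graphs by the radii at which covers of the unit disc come apart. All radii belong to $|K^\times|$.

A set is **generic** in a closed ball if it contains all but finitely many of its maximal open subballs. By D3 the sets generic in a given ball form an ultrafilter. Let $\xi$ be this ultrafilter for $\mathcal O$.

It is definable with parameters. Take a prime $\ell\ne p$, and consider the cone over $\{(z^\ell,z):|z|=1\}$. If $Y\subseteq\mathcal O^\times$ lies in finitely many residue classes, then the cone is 2-split over $Y$, according to the residue of $z$. If $Y$ is generic, then only generic sets of $z$ can cover it, so the cone is not 2-split over $Y$.

Call $Y\subseteq\mathcal O$ **$\rho$-thin** if finitely many open balls of radius $\rho$ cover it. By D3, a set which is not $\rho$-thin is generic in some closed ball of radius $\rho$.

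For $|p|<\rho<1$, choose $\varepsilon$ with $|\varepsilon|^p=\rho$, and define $P_\rho:\mathcal O\to\mathcal O$ by
$$P_\rho(z)=z^p-\varepsilon^{p-1}z .$$

**Lemma 9.1**

1. *The preimage under $P_\rho$ of a closed ball $D\subseteq\mathcal O$ of radius $r\ge\rho$ is a closed ball of radius $r^{1/p}$. A subset of it is generic if and only if its image is generic in $D$.*
2. *The preimage of an open ball of radius $\rho$ in $\mathcal O$ consists of $p$ open balls of radius $|\varepsilon|$. Each is mapped onto it by a bijection which multiplies distances by $|\varepsilon|^{p-1}$.*

*Proof:* Choose $z$ with $P_\rho(z)\in D$, and $c$ with $|c|^p=r$. Then
$$Q(h)=c^{-p}\big(P_\rho(z+ch)-P_\rho(z)\big)$$
is monic of degree $p$. Since $|p|<r\le|c|^{p-1}$, its coefficients lie in $\mathcal O$ and its reduction is that of $h^p-(\varepsilon/c)^{p-1}h$.

So $Q^{-1}(\mathcal O)=\mathcal O$. Moreover $Q$ maps each residue class onto a residue class, and the induced map of the residue field is surjective with finite fibres. This gives (1). For $c=\varepsilon$ the reduction is $h^p-h$, and (2) follows from Hensel's lemma. ∎

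Let $V_\rho$ be the cone over $\{(P_\rho(z),z):z\in\mathcal O\}$. For $|p|<\sigma<\rho$, put $\tau=\sigma|\varepsilon|^{1-p}$, so that $\sigma<\tau<|\varepsilon|$. Let $E_{\rho,\sigma}$ be the cone over $\{(P_\rho(P_\tau(z)),z):z\in\mathcal O\}$. By Lemma 9.1 with $r=1$, all these cones are sheets at $\xi$.

**Lemma 9.2** *Let $Y\subseteq\mathcal O$.*

1. *Each of $V_\rho$ and $E_{\rho,\sigma}$ is 2-split over $Y$ if and only if $Y$ is $\rho$-thin.*
2. *$E_{\rho,\sigma}$ is $(p+1)$-split over $Y$ if and only if $Y$ is $\sigma$-thin.*

*Proof:* (1) Over an open ball of radius $\rho$, Lemma 9.1(2) gives $p$ disjoint sets mapping onto it under $P_\rho$, and these pull back under $P_\tau$. So both cones are 2-split over every $\rho$-thin set.

If $Y$ is not $\rho$-thin, it is generic in a closed ball $D$ of radius $\rho$. The preimage of $D$ under $P_\rho$ is a single closed ball. So is its preimage under $P_\rho\circ P_\tau$, because $|\varepsilon|>\tau$. A set whose image contains almost all of $Y$ is generic in this ball. Two such sets cannot be disjoint.

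(2) An open ball of radius $\sigma$ pulls back under $P_\rho$ to $p$ open balls of radius $\tau$. These pull back under $P_\tau$ to $p^2\geq p+1$ balls, each mapping onto the original one.

A closed ball $D$ of radius $\sigma$ pulls back to $p$ closed balls of radius $\tau$, and then to only $p$ closed balls. A set whose image is generic in $D$ is generic in one of them. At most $p$ such sets can be disjoint. ∎

*Proof of Theorem 1.4(1):* Take a finite graph, and label its vertices by distinct radii between $|p|$ and $1$. Let $V$ be the union of the cones $V_\rho$ over the vertices. Let $E$ be the union of the cones $E_{\rho,\sigma}$ over the edges $\{\rho,\sigma\}$ with $\sigma<\rho$.

By Lemma 9.2, the curves defining these cones are distinct, so they meet in finite sets. Hence the sheets at $\xi$ contained in $V$ correspond bijectively to the vertices, and those contained in $E$ to the edges.

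For sheets $A\subseteq V$ and $B\subseteq E$, consider the following definable condition:

> For $k=2$ or $k=p+1$ there is $Y_0\in\xi$ such that, for every $Y\subseteq Y_0$, $A$ is 2-split over $Y$ if and only if $B$ is $k$-split over $Y$.

If $\sigma<\rho$, every $Y_0\in\xi$ contains a closed ball of radius $\sigma$, and this ball is $\rho$-thin but not $\sigma$-thin. So by Lemma 9.2 the condition says exactly that $A$ is an endpoint of $B$. Thus fixed formulas interpret every finite graph in $L(X)$, for suitable parameters.

Let $\Theta$ be the set of sentences true in all the graphs which these formulas define, as the parameters vary. It is computable from the theory of $L(X)$. It contains every sentence true in all graphs, and no sentence that fails in some finite graph. These two sets of sentences are recursively inseparable [ELTT65]. So $\Theta$ is undecidable, and so is $L(X)$. ∎

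## 10 Tame covers

In this section $K$ has characteristic zero and $d=2$. We write $x,y$ for the coordinates on $Z$.

A **germ** is a one-dimensional set $\gamma\subseteq Z\setminus\{0\}$ which accumulates at $0$, but contains no two disjoint sets that do so. As in Section 3, it determines an irreducible curve and a place of this curve centred at $0$. Let $\xi_\gamma$ be the family of sets $Y\subseteq Z$ such that
$$\gamma\cap\overline{Y\setminus\gamma}\quad\text{accumulates at }0 .$$
By case (C) of Proposition 3.1, this is an ultrafilter with no small member. It is uniformly definable in $\gamma$. We write $\xi$ for the ultrafilter of the punctured $x$-axis.

To realize the type $\xi_\gamma$, take $g\in\gamma$ infinitely close to $0$ over $K$. Move it in a constant direction transversal to the curve, by an amount infinitesimal over $K(g)$.

The resulting valuation on $K(x,y)$ is composed of the order along the curve, the place, and the valuation of $K$. The first two form a valuation with value group $\mathbb Z^2$ and residue field $K$. Since $K$ is algebraically closed of characteristic zero, the henselization $F$ of $K(x,y)$ has absolute Galois group $\hat{\mathbb Z}^2$, and its finite extensions are obtained by extracting roots. By quantifier elimination, $F$ is the definable closure of $K(x,y)$, and algebraic points have the same type over $K(x,y)$ exactly when they are conjugate over $F$.

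For a subgroup $\Lambda\subseteq\mathbb Z^2$ of finite index, let $\pi_\Lambda$ be the isogeny
$$\Lambda\otimes K^\times\to\mathbb Z^2\otimes K^\times=(K^\times)^2,$$
restricted over $Z$. Its fibres are torsors under a group isomorphic to $\mathbb Z^2/\Lambda$. If this group is cyclic, $\pi_\Lambda$ is given by an equation $z^N=x^\alpha y^{\alpha'}$ with $\alpha,\alpha'\geq0$. Kummer theory gives the following.

- Over $\xi$, the Galois group of $F$ acts transitively on the fibre of $\pi_\Lambda$. Every finite extension of $F$ is generated by a point of such a fibre.
- Let $\gamma$ miss the axes, and let $(a,b)$ be the orders of $x$ and $y$ at its place. Over $\xi_\gamma$, the orbits in the fibre are the cosets of the subgroup of $\mathbb Z^2/\Lambda$ generated by $(a,b)$.

**Lemma 10.1** *Every $W\in\mathcal W$ represents a cover, and contains only finitely many distinct sheets at $\xi$. If $W$ is itself a sheet at $\xi$, then over some member of $\xi$ this cover is definably isomorphic to some $\pi_\Lambda$.*

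*Proof:* Sets of dimension at most 2 in $\mathcal W$ have small shadows. So we may assume that the Zariski closure $V$ of $W$ has pure dimension 3. Let $\nu:\tilde V\to V$ be its normalization, and let $D$ be the two-dimensional part of the preimage of the plane spanned by $Z$. Put
$$\operatorname{tr}A=D\cap\overline{\nu^{-1}(A)},\qquad\tilde Z=\operatorname{tr}W .$$

Since $\nu$ is finite, it commutes with closures, by continuity of roots. So $\nu(\operatorname{tr}A)$ is the shadow of $A$, up to a small set.

At almost every point of $D$ both $\tilde V$ and $D$ are smooth. There the pair $(\tilde V,D)$ is locally definably homeomorphic to $(K^3,K^2\times\{0\})$. By Lemma 2.4 and D3, disjoint sets therefore have traces with small intersection. So $\operatorname{tr}$ is a homomorphism. It is surjective by Remark 2.7, applied in $\tilde V$, since $\nu$ is bijective outside sets of dimension at most 2.

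The sheets of $W$ at $\xi$ now correspond to the finitely many types in the fibre of $\tilde Z$ over a realization $(x,y)$ of $\xi$. Suppose there is just one. A point of this fibre generates the same extension of $F$ as a point in the fibre of some $\pi_\Lambda$. The two points are interdefinable over $K(x,y)$, and compactness gives the required isomorphism. ∎

For a sheet $W$ at $\xi$, let $\Sigma(W)$ be the set of vectors of $\mathbb Z^2$ which do not generate $\mathbb Z^2/\Lambda$. It is the union of the subgroups of prime index containing $\Lambda$.

Say that $W$ **splits at $\gamma$** if it contains two disjoint sets with shadows in $\xi_\gamma$. For sheets $W,W'$ at $\xi$, write $W\preceq W'$ if the following definable condition holds:

> There is $Y_0\in\xi$ such that, for every germ $\gamma$ missing the axes with $Y_0\in\xi_\gamma$, if $W$ splits at $\gamma$ then so does $W'$.

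**Lemma 10.2** *We have $W\preceq W'$ if and only if $\Sigma(W)\subseteq\Sigma(W')$.*

*Proof:* Choose $Y_0\in\xi$ over which Lemma 10.1 applies to both sheets. If $Y_0\in\xi_\gamma$, then $W$ splits at $\gamma$ exactly when the fibre of $\pi_\Lambda$ has at least two orbits. This means that the order vector $(a,b)$ of $\gamma$ lies in $\Sigma(W)$. The same holds for $W'$, which proves one implication.

For the converse, we first note that any $Y_0\in\xi$ belongs to $\xi_\gamma$ as soon as $b/a$ is large enough. Indeed $Y_0$ is defined by comparing the valuations of finitely many polynomials. For $b/a$ large, each of them has the same dominant monomial at $\xi_\gamma$ as at $\xi$, and these monomials compare in the same way.

The sets $\Sigma(W)$ and $\Sigma(W')$ are periodic. So if $\Sigma(W)\not\subseteq\Sigma(W')$, their difference contains vectors $(a,b)$ with positive entries and $b/a$ arbitrarily large. Each such vector is the order vector of the germ parametrized by $t\mapsto(t^a,t^b+t^{b+1})$. Hence $W\not\preceq W'$. ∎

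*Proof of Theorem 1.4(2):* By Lemma 8.1, every $\Lambda$ with cyclic quotient arises from a sheet at $\xi$. Call a sheet **prime** if $\Sigma(W)$ is non-empty and minimal. By Lemma 10.2 this notion is definable. The prime sheets, modulo the equivalence associated with $\preceq$, form an interpretable set $\mathcal P$. It is in natural bijection with the set of subgroups of prime index in $\mathbb Z^2$.

Each $W\in\mathcal W$ codes two finite objects:

- the set of classes of its prime sheets;
- the graph on $\mathcal P$ whose edges are the pairs $\{P,P'\}$ which are exactly the primes below some sheet of $W$.

Taking unions of cones, we see that every finite subset of $\mathcal P$ is coded. So is every finite graph in which adjacent vertices have different indices. For the edge $\{P,P'\}$, use $\Lambda=P\cap P'$. Its quotient is cyclic, and $P\cup P'$ contains no third subgroup of prime index.

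Let $A,B\subseteq\mathcal P$ be finite. They have the same cardinality if and only if some finite set $C$, disjoint from both, is joined to each of them by a coded perfect matching. Indeed we can choose the elements of $C$ with indices that occur in neither $A$ nor $B$. So equality of cardinalities is definable, and we interpret $\mathbb N$ as the set of its classes.

Addition is given by disjoint union. Finally, $\operatorname{card}C=\operatorname{card}A\cdot\operatorname{card}B$ if and only if there are a set $C'$ and a coded graph such that:

- $C'$ is disjoint from $A$ and has the same cardinality as $C$;
- the graph defines a function from $C'$ to $A$, all of whose fibres have the same cardinality as $B$.

So $(\mathbb N,+,\cdot)$ is interpretable with parameters, and $L(X)$ is undecidable [TMR53]. ∎

Section 9 needs wild ramification, and Section 10 needs a base of dimension two. Neither is available in the one remaining case.

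**Question 10.3** Let $K$ be an algebraically closed valued field of residue characteristic zero. Is $L(K^3)$ decidable?

## References

[CD83] G. Cherlin and M. Dickmann. Real closed rings II. Model theory. *Ann. Pure Appl. Logic*, 25:213–231, 1983.

[Dar06] L. Darnière. Model-completion of scaled lattices. arXiv:math/0606792, 2006.

[Dar19a] L. Darnière. Semi-algebraic triangulation over $p$-adically closed fields. *Proc. London Math. Soc.*, 118(6):1501–1546, 2019.

[Dar19b] L. Darnière. Model completion of scaled lattices and co-Heyting algebras of $p$-adic semi-algebraic sets. *Math. Log. Q.*, 65, 2019. arXiv:1804.01421.

[ELTT65] Yu. L. Ershov, I. A. Lavrov, A. D. Taimanov and M. A. Taitslin. Elementary theories. *Russian Math. Surveys*, 20(4):35–105, 1965.

[Grz51] A. Grzegorczyk. Undecidability of some topological theories. *Fund. Math.*, 38:137–152, 1951.

[Hol95] J. Holly. Canonical forms for definable subsets of algebraically closed and real closed valued fields. *J. Symbolic Logic*, 60:843–860, 1995.

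[Rab69] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.*, 141:1–35, 1969.

[Rob56] A. Robinson. *Complete theories*. North-Holland, 1956.

[Rub76] M. Rubin. The theory of Boolean algebras with a distinguished subalgebra is undecidable. *Ann. Sci. Univ. Clermont Math.*, 13:129–134, 1976.

[Tem17] M. Temkin. Metric uniformization of morphisms of Berkovich curves. *Adv. Math.*, 317:438–472, 2017.

[TMR53] A. Tarski, A. Mostowski and R. M. Robinson. *Undecidable theories*. North-Holland, 1953.

[Tre17] M. Tressl. On the strength of some topological lattices. *Contemp. Math.*, 697, 2017. arXiv:1609.07519.

[vdD89] L. van den Dries. Dimension of definable sets, algebraic boundedness and Henselian fields. *Ann. Pure Appl. Logic*, 45(2):189–209, 1989.
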